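\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\keyword}[1]{\textbf{\emph{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\w}{\mathsf{w}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\area}{area}

\title[Markov's Theorem over Rings with Involution]{Markov's Theorem over Rings with Involution and Positivity of Matrix Markov Numbers}
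\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg, Kaufman and Wienhard introduced a Markov equation over rings with anti-involution and constructed solutions by mutating triples of units. We prove a descent theorem for all positive solutions of this equation. Over an order with a positive involution we show that their construction is complete if and only if the order is $\Z$, an imaginary quadratic order or a definite quaternion order. Every other order has infinitely many further trees of integer solutions. We extend Zagier's asymptotic formula to noncommutative Markov numbers and show that, among trees generated by units, the classical tree has the largest leading constant. Finally, we prove the experimentally observed positivity of the determinants of $2\times2$ matrix Markov numbers, for a larger family of initial triples, and we settle the conjecture on the arguments of complex Markov numbers.
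\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of the equation
\begin{equation}\label{eq:classical}
x^2+y^2+z^2=3xyz
\end{equation}
begins with two facts. The first is that the mutation $x\mapsto (y^2+z^2)/x$ produces a tree of integer solutions from $(1,1,1)$. The second, which we call Markov's theorem \cite{Mar}, is that this tree contains every solution in positive integers. Cohn \cite{Coh} later described the tree by products of two matrices in $\SL_2(\Z)$, and Zagier \cite{Zag} showed that the number of solutions below $Q$ is asymptotic to a constant times $(\log Q)^2$. We refer to \cite{Aig} for this classical material.

Greenberg, Kaufman and Wienhard \cite{GKW} extended the first fact to a ring $\A$ with an anti-involution $\sigma$, using the noncommutative surfaces of Berenstein and Retakh \cite{BR}; see also the survey \cite{Wie}. We abbreviate $X^*=\sigma(X)$ and $X^{-*}=\sigma(X^{-1})$. Their Markov function
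\begin{equation}\label{eq:F}
\begin{aligned}
F(A,B,C)={}&A^{-*}BC^{-*}+B^{-*}CA^{-*}+C^{-*}AB^{-*}\\
&+C^{-*}BA^{-*}+A^{-*}CB^{-*}+B^{-*}AC^{-*}
\end{aligned}
\end{equation}
is invariant under cyclic rotation and under the mutation
\begin{equation}\label{eq:mutation}
(A,B,C)\mapsto (C^*A^{-1}C^*+BA^{-*}B,\ C,\ B^*).
\end{equation}
Over $\R$ the equation $F=6$ is \eqref{eq:classical}. A triple is positive if the six summands of $F$ are positive, and admissible if its entries are moreover units of a chosen subring $R$ of integers. The main result of \cite{GKW} on Markov numbers is that each admissible triple generates a tree of solutions in $R$ of an equation $F=F_0$. It leaves open which solutions arise in this way, and when two admissible triples generate the same tree.

In this paper we supply the second fact. We first prove that, over any finite dimensional real algebra with a positive structure, every positive triple descends in finitely many mutations to a reduced one. The reduced triples occupy a single vertex or a single edge of the tree (Theorem~\ref{thm:descent}). When $R$ is an order with a positive involution, such as $\Mat_n(\Z)$ or the group ring of a finite group, it follows that a tree has at most one admissible vertex (Theorem~\ref{thm:admissible}). Our main result, Theorem~\ref{thm:main}, determines the orders for which Markov's theorem holds:
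\[
\begin{array}{c}\text{every positive solution of $F=6$ in $R$}\\ \text{comes from an admissible triple}\end{array}
\quad\Longleftrightarrow\quad R^\sigma=\Z .
\]
When $R^\sigma=\Z$ we list all solutions. When $R^\sigma\neq\Z$ no finite set of initial triples suffices.

Some commutative cases have precedents. Bonin and Ovsienko \cite{BO} carried out a descent over the dual numbers, where the real part obeys the classical rule. Silverman \cite{Sil} and Baragar \cite{Bar} showed that finite generation fails over many orders in number fields. For matrices the determinant does not obey the classical rule. It satisfies only an inequality, and we show that this inequality is enough.

The same inequality controls growth. For a positive triple of matrices, the number of Markov numbers in its tree with $|\det|\le Q$, counted with multiplicity, is
\[
\mathrm{const}\cdot(\log Q)^2+O(\log Q\log\log Q),
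\]
and the corresponding statement holds for every ring covered by the descent theorem (Theorem~\ref{thm:norm}). Over $\R$ this is due to McShane and Rivin \cite{MR}. For the classical tree Risager \cite{Ris} has recently reduced the error to $o(\log Q)$, which we do not recover. With the determinant suitably normalized, we also show that no admissible triple has a larger constant than $(1,1,1)$, and we determine the case of equality (Theorem~\ref{thm:extremal}).

Lastly we treat two statements which \cite{GKW} supports by computation. The first concerns the tree of $(1,B,B^{-1})$ for $B=\left[\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right]$. Although the matrix entries in this tree have coefficients of both signs, all computed determinants were even polynomials with positive coefficients. We prove this. More generally, for every $B\in\SL_2(\R)$ with traceless part $B_0$, each determinant is a polynomial with nonnegative integer coefficients in
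\[
\tr(B_0^2)\qquad\text{and}\qquad\tr(B_0B_0^T)
\]
(Theorem~\ref{thm:positivity}). The second is a conjecture on the arguments of complex Markov triples. Its irrational case is true, while its rational case needs a correction, which we state and prove (Theorem~\ref{thm:complex}).

\subsection{Outline of the Paper}
In Section~\ref{sec:maps} we encode a tree of triples as a function on primitive lattice vectors and construct its Cohn matrices. Section~\ref{sec:descent} proves the descent theorem, and Section~\ref{sec:integer} applies it to integer solutions. Section~\ref{sec:growth} concerns growth and counting. In Section~\ref{sec:examples} we turn to the complex and matrix examples.

\section{Markov Maps over Involutive Rings}\label{sec:maps}

\subsection{Positive Structures and Determinants}
Let $(\A,\sigma)$ be a unital ring with anti-involution, and let $\A^\sigma$ be the set of fixed points. We use positivity in the sense of \cite[\S8.4]{GKW}.

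\begin{definition}
A \keyword{positive structure} is a subset $\A_+\subset\A^\sigma\cap\A^\times$ which contains $1$ and is closed under sums, inverses and the maps $T\mapsto g^*Tg$ for $g\in\A^\times$. We write $S<T$ if $T-S\in\A_+$, and $S\le T$ if $S<T$ or $S=T$.
\end{definition}

Inversion reverses this order on $\A_+$, since
\begin{equation}\label{eq:inverse}
S^{-1}-(S+T)^{-1}=S^{-1}T(S+T)^{-1}=(S+ST^{-1}S)^{-1}.
\end{equation}

\begin{definition}
A \keyword{Minkowski determinant} is a homomorphism $\Delta\colon\A^\times\to\R_{>0}$ such that $\Delta(X^*)=\Delta(X)$ for all units $X$ and
\[\Delta(S+T)\ge\Delta(S)+\Delta(T)\qquad\text{for all }S,T\in\A_+.\]
\end{definition}

\begin{example}
On $\Mat_n(\R)$ with the transpose and the positive definite cone, take $\Delta=|\det|^{1/n}$. The required inequality is Minkowski's, and equality holds only when $S$ and $T$ are proportional. On the dual numbers take the absolute value of the real part.
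\end{example}

\begin{lemma}
Let $\A$ be a nonzero finite dimensional real algebra with an $\R$-linear anti-involution. If the positive structure $\A_+$ is an open convex cone in $\A^\sigma$, then $\A$ has a Minkowski determinant.
\end{lemma}
\begin{proof}
As $0\notin\A_+$, some linear form $f$ on $\A^\sigma$ is positive on $\A_+$. Put $\langle X,Y\rangle=f(X^*Y+Y^*X)$. Then $\langle X,X\rangle>0$ for units $X$. Units are dense, so the form is positive semidefinite. Since $\langle ZX,Y\rangle=\langle X,Z^*Y\rangle$, left multiplication on the quotient by the null space gives a unital representation $\pi\colon\A\to\Mat_n(\R)$ with $n\geq1$ and $\pi(X^*)=\pi(X)^T$. For $S\in\A_+$ the matrix $\pi(S)+t$ is invertible for all $t\ge0$, so $\pi(S)$ is positive definite. Take $\Delta=|\det\pi|^{1/n}$.
\end{proof}

From now on $\A$ is any involutive ring with a positive structure and a Minkowski determinant.

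\begin{lemma}\label{lem:submodular}
If $0<S<S'$ and $0<T<T'$, then $\Delta(S+T)\Delta(S'+T')\le\Delta(S+T')\Delta(S'+T)$.
\end{lemma}
\begin{proof}
Put $P=S'-S$. Then $0<P^{-1}-(S'+T)^{-1}<P^{-1}-(S'+T')^{-1}$. Applying $\Delta$ and \eqref{eq:inverse} gives
\[\frac{\Delta(S+T)}{\Delta(P)\Delta(S'+T)}\le\frac{\Delta(S+T')}{\Delta(P)\Delta(S'+T')}.\qedhere\]
\end{proof}

\subsection{Markov Maps}
We index the entries of a tree by primitive vectors of $\Z^2$, as Bowditch \cite{Bow} does in the commutative case. A \keyword{superbase} is a triple $(a,b,c)$ with $a+b+c=0$ such that $(a,b)$ is a basis of $\Z^2$. Superbases up to order and sign are the vertices of a trivalent tree \cite{Con}. A basis $(u,v)$ gives the edge joining $\pm\{u,-v,v-u\}$ to $\pm\{u,v,-u-v\}$. On moving away from a fixed vertex, each pair $\pm w$ of primitive vectors not in that vertex is introduced by exactly one edge.

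\begin{definition}
A triple of units of $\A$ is \keyword{positive} if the six summands of \eqref{eq:F}, called its \keyword{angles}, lie in $\A_+$. A \keyword{Markov map} assigns a unit $M_v$ to each primitive $v\in\Z^2$, so that $M_{-v}=M_v^*$ and for each basis $(u,v)$
\begin{equation}\label{eq:additive}
T(u,v):=M_u^{-*}M_{v-u}M_v^{-1}\in\A_+,\qquad T(u,v)=T(u,u+v)+T(u+v,v).
\end{equation}
\end{definition}

Note that $T(v,u)=T(u,v)^*=T(u,v)$. The angles of $(M_a,M_b,M_c)$ are the elements $T(u,v)$ for consecutive vertices $u,v$ of the hexagon $a,-b,c,-a,b,-c$. With $s=v-u$, the definition of $T$ alone gives
\begin{equation}\label{eq:triangle}
T(-u,s)=M_u^{-1}\,T(u,v)^{-1}M_u^{-*},
\end{equation}
and additivity for the basis $(-u,v)$ is equivalent to the exchange relation
\begin{equation}\label{eq:exchange}
M_{u+v}=M_vM_s^{-1}M_v+M_uM_s^{-*}M_u .
\end{equation}
The next proposition restates the construction of \cite[\S7.3, \S8.2]{GKW}.

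\begin{proposition}
Given a superbase $(a,b,c)$, each positive triple equals $(M_a,M_b,M_c)$ for a unique Markov map $M$. The function $F$ has the same value on all superbases.
\end{proposition}
\begin{proof}
We extend across one edge at a time. Suppose $M$ is known on $\pm u,\pm v,\pm s$, with positive angles. Put $w=u+v$, define $M_w$ by \eqref{eq:exchange}, and let $M_{-w}=M_w^*$. Then $T(-u,v)$ and $T(u,-v)$ are sums of two old angles. So they are positive, and $M_w$ is a unit. The other four new angles are positive by \eqref{eq:triangle}. By \eqref{eq:triangle} and \eqref{eq:inverse},
\[T(u,v)-T(u,w)=M_u^{-*}\,T(s,-u)^{-1}\,T(s,v)\,T(-u,v)^{-1}M_u^{-1}=M_v^{-*}M_uM_w^{-1}=T(v,w),\]
and likewise for $(-u,-v)$. Thus all relations attached to the edge hold. At both of its ends $F$ equals $T(u,v)+T(-u,v)+T(-u,-v)+T(u,-v)$.
\end{proof}

Mutation and rotation act on superbases by $(a,b,c)\mapsto(b-c,c,-b)$ and $(a,b,c)\mapsto(b,c,a)$, and these moves generate $\SL_2(\Z)$. So two positive triples are \keyword{mutation equivalent} exactly when their Markov maps differ by an element of $\SL_2(\Z)$. The triples of a class which lie at a given vertex differ by rotation and by applying $\sigma$ to all entries.

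\begin{example}\label{ex:unitary}
We write $m$ for the Markov map of $(1,1,1)$. Its values are the classical Markov numbers. Let $\chi$ be a homomorphism from $\Z^2$ to the \keyword{unitary} group $\{g\in\A^\times\mid g^*=g^{-1}\}$. Then $m\chi$ has the same angles as $m$, so it is a Markov map. Conversely, suppose all six angles of $(A,B,C)$ equal $1$. Then the entries are unitary by \eqref{eq:triangle}, and $ABC=ACB=1$. Hence they commute, and the Markov map has the form $m\chi$.
\end{example}

\subsection{Cohn Matrices}
We now express a Markov map through products of two matrices. These are noncommutative versions of the matrices in \cite{Coh}, built from the elementary holonomies of \cite[\S7.3]{GKW}. For $\alpha,\beta\in\A^\sigma$ and $N\in\A^\times$ put
\[
[\alpha,N,\beta]=\begin{bmatrix}1&\alpha\\0&1\end{bmatrix}\begin{bmatrix}0&-N^{-*}\\N&0\end{bmatrix}\begin{bmatrix}1&\beta\\0&1\end{bmatrix}=\begin{bmatrix}\alpha N&\alpha N\beta-N^{-*}\\N&N\beta\end{bmatrix}.
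\]
The matrix determines $\alpha$, $N$ and $\beta$. If $T=\beta+\alpha'$ is a unit, multiplying out gives
\begin{equation}\label{eq:product}
[\alpha,N,\beta]\,[\alpha',N',\beta']=[\,\alpha-N^{-*}T^{-1}N^{-1},\ NTN',\ \beta'-(N')^{-1}T^{-1}(N')^{-*}\,].
\end{equation}

\begin{definition}
Let $M$ be a Markov map, let $(u,v)$ be a basis and let $s=v-u$. The \keyword{Cohn matrices} are $\X_u=[\alpha_u,M_u,\beta_u]$ and $\X_v=[\alpha_v,M_v,\beta_v]$, where
\[\alpha_v=T(v,s),\quad \alpha_u=\alpha_v+T(u,v),\quad \beta_u=T(s,-u),\quad\beta_v=\beta_u+T(-u,-v).\]
For a word $\w$ in the letters $u,v$ we write $\X_\w$ for the corresponding product.
\end{definition}

Starting from $(u,v)$ and repeatedly replacing a pair $(x,y)$ by $(x,x+y)$ or $(x+y,y)$, we reach each primitive vector $w$ in the cone spanned by $u$ and $v$. Its \keyword{Christoffel word} is defined by $\w(u)=u$, $\w(v)=v$ and $\w(x+y)=\w(x)\w(y)$.

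\begin{lemma}\label{lem:cohn}
The lower left entry of $\X_{\w(w)}$ is $M_w$.
\end{lemma}
\begin{proof}
We claim that for each pair $(x,y)$ above the two matrices have the form $[\alpha_x,M_x,\beta_x]$ and $[\alpha_y,M_y,\beta_y]$, with
\[\alpha_x-\alpha_y=T(x,y),\qquad\beta_y-\beta_x=T(-x,-y),\qquad\beta_x+\alpha_y=T(-x,y).\]
This holds for $(u,v)$. Assume it for $(x,y)$ and let $w=x+y$. By \eqref{eq:product} and \eqref{eq:triangle} the product is $[\alpha_w,M_w,\beta_w]$, where
\[\alpha_w=\alpha_x-T(x,w)=\alpha_y+T(w,y),\qquad\beta_w=\beta_y-T(-w,-y)=\beta_x+T(-x,-w).\]
Moreover $\beta_x+\alpha_w=T(-x,y)+T(y,w)=T(-x,w)$ and $\beta_w+\alpha_y=T(-w,-x)+T(-x,y)=T(-w,y)$. So the claim holds for $(x,w)$ and $(w,y)$.
\end{proof}

We also need a factorization without minus signs. Put
\[U(T)=\begin{bmatrix}1&T\\0&1\end{bmatrix},\qquad L(T)=\begin{bmatrix}1&0\\T^{-1}&1\end{bmatrix},\qquad H(g)=\begin{bmatrix}g&0\\0&g^{-*}\end{bmatrix}.\]
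If $\alpha,\beta\in\A_+$ and $\alpha N\beta=N^{-*}$, then $[\alpha,N,\beta]=L(\alpha)H(\alpha N)$. By \eqref{eq:triangle} this applies to $[T(u,v),M_u,T(s,-u)]$ and to $[T(v,s),M_v,T(-u,-v)]$. Therefore
\begin{equation}\label{eq:factor}
\X_u=U(T(v,s))\,L(T(u,v))\,H(M_v^{-*}M_s^*),\qquad \X_v=L(T(v,s))\,H(M_s^{-*}M_u)\,U(T(s,-u)).
\end{equation}

\begin{remark}
Apply Lemma~\ref{lem:cohn} to the six cones of a superbase. If $M_a,M_b,M_c$ are units of a $\sigma$-stable subring, it follows that all values of $M$ lie in that subring. This is a case of the Laurent phenomenon of \cite{BR}.
\end{remark}

\section{Descent}\label{sec:descent}

Markov's proof mutates the largest entry of a triple until this no longer makes it smaller. We do the same, measuring size by $\delta(v)=\Delta(M_v)$. The exchange relation is replaced by the following inequality.

\begin{lemma}\label{lem:ptolemy}
For each basis $(u,v)$ we have $\delta(u+v)\,\delta(u-v)\ge\delta(u)^2+\delta(v)^2$. Moreover $\delta\ge\varepsilon:=4/\Delta(F)$.
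\end{lemma}
\begin{proof}
We have $\Delta(T(u,v))=\delta(u-v)/(\delta(u)\delta(v))$, so the first claim follows by applying $\Delta$ to \eqref{eq:additive}. If $\delta$ takes the values $x,y,z$ on a superbase, then $\Delta(F)\ge2\left(\frac{x}{yz}+\frac{y}{xz}+\frac{z}{xy}\right)\ge\frac4x$.
\end{proof}

\begin{definition}
A step to an adjacent vertex replaces one value $x$ of $\delta$ by a value $x'$. The step is \keyword{descending} if $x'<x$. A vertex, or a triple at that vertex, is \keyword{reduced} if no step from it is descending.
\end{definition}

\begin{theorem}[Descent]\label{thm:descent}
Let $M$ be a Markov map.
\begin{enumerate}
\item Each vertex has at most one descending step, and every sequence of descending steps is finite.
\item There is either exactly one reduced vertex, or exactly two, which are adjacent.
\item For each $Q$ there are only finitely many $v$ with $\delta(v)\le Q$.
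\end{enumerate}
\end{theorem}
\begin{proof}
Let $x,y,z$ be the values of $\delta$ at a vertex, and suppose that $x\le z$ and $y\le z$. By Lemma~\ref{lem:ptolemy} the step replacing $x$ gives
\begin{equation}\label{eq:up}
x'\ge\frac{y^2+z^2}{x}\ge z+\frac{\varepsilon^2}{z}.
\end{equation}
So a descending step must replace a strictly largest value, and there is at most one such step. Let $V_0,V_1,\dots$ be an infinite descending sequence, with largest values $z_0,z_1,\dots$. The step from $V_i$ back to $V_{i-1}$ is not the descending one, so \eqref{eq:up} gives $z_{i-1}\ge z_i+\varepsilon^2/z_i$. Hence $z_{i-1}-z_i\ge\varepsilon^2/z_0$ for all $i$, which is impossible. This proves (1) and shows that a reduced vertex $V$ exists.

Follow a path from $V$ without backtracking. Its first step has $x'\ge x$, so $(x')^2\ge y^2+z^2$ and the new value is strictly largest. By induction \eqref{eq:up} applies to each later step, and again the new value is strictly largest. So no vertex at distance at least two from $V$ is reduced. A neighbor of $V$ is reduced only if $x'=x$. In that case $x$ is strictly largest at $V$, so there is at most one such neighbor. This proves (2). As long as the values along the path are at most $Q$, each step after the first raises the maximum by at least $\varepsilon^2/Q$. This proves (3).
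\end{proof}

In particular, to test whether two positive triples are mutation equivalent, we reduce both and compare two lists of at most twelve triples.

\section{Integer Solutions}\label{sec:integer}

\subsection{Positive Orders}

\begin{definition}
A \keyword{positive order} is a nonzero involutive ring $R$, free of finite rank over $\Z$, such that $\operatorname{Tr}(X^*X)>0$ for all nonzero $X\in\A=R\otimes\R$. Here $\operatorname{Tr}$ is the trace of left multiplication.
\end{definition}

For the scalar product $\operatorname{Tr}(X^*Y+Y^*X)$, left multiplication by $X^*$ is adjoint to left multiplication by $X$. We let $\A_+$ consist of the elements which act by positive definite operators. We let $\Delta(X)=|\det X|^{1/\operatorname{rank}R}$, where the determinant is that of left multiplication. Then $\Delta=1$ on $R^\times$. A positive triple is \keyword{admissible} if its entries lie in $R^\times$.

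\begin{theorem}\label{thm:admissible}
Let $R$ be a positive order.
\begin{enumerate}
\item An admissible triple lies at the unique reduced vertex of its tree, and no other vertex is admissible. Thus two admissible triples are mutation equivalent only if they differ by rotation and $\sigma$.
\item For each $F_0$ there are finitely many admissible triples with $F=F_0$.
\item An admissible triple has $\Delta(F)\ge6$, with equality if and only if its angles are all equal. It has $F=6$ if and only if its entries are commuting unitary elements with product $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
At an admissible vertex $\delta$ has the values $1,1,1$. By \eqref{eq:up} every other value is at least $2$, which gives (1).

The angles of an admissible triple are elements $T\in R$ with $0<T<F_0$, so there are finitely many choices for them. By \eqref{eq:triangle} each entry $X$ satisfies $XT'X^*=T^{-1}$ for two angles $T,T'$. This confines $X$ to a bounded set and gives (2).

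Each angle has $\Delta=1$, so the first part of (3) is Minkowski's inequality with its case of equality. The second part follows from the first and Example~\ref{ex:unitary}.
\end{proof}

\subsection{Twisting the Classical Tree}
We now construct more solutions of $F=6$. Fix $e\in\{1,2\}$ and a basis $(u,v)$ with $m(v)=e$ and $m(u)=m(u-v)=1$. Let $\mu>1$ satisfy $\mu+\mu^{-1}=3e$. The numbers $m_j=m(u+jv)$ obey $m_{j+1}=3em_j-m_{j-1}$ and tend to infinity in both directions. So $m_j=\kappa\mu^j+\kappa'\mu^{-j}$ with $\kappa,\kappa'>0$. Put
\[\Gamma_e=\{g\in\A^\times\mid g=p+\mu q\text{ and }g^{-*}=p+\mu^{-1}q\text{ for some }p,q\in R\}.\]
Since $\mu$ and $\mu^{-1}$ are the two roots of $x^2-3ex+1$, this is a group. It contains $\mu$ as a central element.

\begin{proposition}\label{prop:twist}
For each $g\in\Gamma_e$ there is an $R$-valued Markov map $M^g$ with $F=6$, $M^g_v=e$ and
\[M^g_{u+jv}=N_j:=\kappa\mu^jg+\kappa'\mu^{-j}g^{-*}=m_jp+m_{j+1}q\qquad(j\in\Z).\]
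The elements $g$ for which $M^g$ lies in a given mutation class form finitely many cosets of $\mu^\Z$.
\end{proposition}
\begin{proof}
Write $g=or$, where $r=(g^*g)^{1/2}\in\A_+$ and $o$ is unitary. Then $N_j=on_j$, where the elements $n_j=\kappa\mu^jr+\kappa'\mu^{-j}r^{-1}$ are positive and commute. The expression $n_j^2+n_{j+1}^2-3en_jn_{j+1}$ equals $\kappa\kappa'(4-9e^2)$ independently of $r$, and it equals $-e^2$ when $r=1$. Hence
\begin{equation}\label{eq:n}
n_j^2+n_{j+1}^2+e^2=3e\,n_jn_{j+1},\qquad n_{j-1}n_{j+1}=n_j^2+e^2 .
\end{equation}
Place the triple $(e,N_0,N_1^*)$ on the superbase $(v,u,-u-v)$. Its angles are
\[\frac{e}{n_0n_1},\qquad\frac{n_0}{en_1},\qquad\frac{n_1}{en_0}\]
and their conjugates by $o$. So it is positive, and $F=3+3$ by \eqref{eq:n}. Let $M^g$ be its Markov map. By \eqref{eq:n} we have $N_{j\pm1}=N_jN_{j\mp1}^{-1}N_j+e^2N_{j\mp1}^{-*}$. This is the exchange relation, so $M^g_{u+jv}=N_j$ for all $j$.

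Next we prove integrality. Conjugation by $U(\theta)$ sends $[\alpha,N,\beta]$ to $[\alpha+\theta,N,\beta-\theta]$ and preserves lower left entries. Taking $\theta=-\alpha_v$ and using \eqref{eq:n}, we bring the Cohn matrices of $(u,v)$ to the form
\[
\X_u=\begin{bmatrix}N_{-1}/e&N_0/e^2\\N_0&N_1/e\end{bmatrix},\qquad \X_v=[0,e,3]=\begin{bmatrix}0&-1/e\\e&3e\end{bmatrix}.
\]
Let $\mathsf Y$ be the value of this $\X_u$ for $g=1$. Then $\X_u=p\mathsf Y+q\mathsf Y\X_v$ in general. For $e=1$ the matrices $\mathsf Y$ and $\X_v$ have entries in $\Z$. For $e=2$ conjugation by $U(1/2)$ turns them into $\left[\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right]$. In both cases Lemma~\ref{lem:cohn} shows that $M^g$ takes values in $R$ on the cone of $(u,v)$. Replacing $g$ by $\mu^jg$ gives the same conclusion on the cone of $(u+jv,v)$. Up to sign these cones contain all primitive vectors.

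Finally, fix a Markov map $M$ and suppose that $M^g=M\circ\gamma$ with $\gamma\in\SL_2(\Z)$. Then $M_{\gamma v}=e$, so Theorem~\ref{thm:descent}(3) leaves finitely many choices for $\gamma v$. If also $M^{g'}=M\circ\gamma'$ and $\gamma'v=\gamma v$, then $\gamma'u=\gamma(u+jv)$ for some $j$. So $g'$ and $\mu^jg$ have the same sequence $(N_i)$, and $g'=\mu^jg$.
\end{proof}

\subsection{Markov's Theorem}

\begin{theorem}\label{thm:main}
For a positive order $R$ the following are equivalent.
\begin{enumerate}
\item $R^\sigma=\Z$. That is, $R$ is $\Z$, an imaginary quadratic order, or an order in a definite quaternion algebra over $\Q$, with the usual conjugation.
\item If $F_0$ is the value of $F$ on an admissible triple, then every positive solution of $F=F_0$ in $R^3$ is mutation equivalent to an admissible triple.
\item Every positive solution of $F=6$ in $R^3$ is mutation equivalent to an admissible triple.
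\item The $R$-valued Markov maps with $F=6$ form finitely many mutation classes.
\end{enumerate}
When these hold, the positive solutions of $F=6$ in $R^3$ are exactly the triples $(x\zeta_1,y\zeta_2,z\zeta_3)$, where $(x,y,z)$ is a classical Markov triple and the $\zeta_i$ are commuting units of $R$ with product $1$.
\end{theorem}
\begin{proof}
Suppose $R^\sigma=\Z$. Then $\A^\sigma=\R$, and $|X|^2=X^*X$ is a positive real number for $X\neq0$. So $\A$ is a real division algebra, and Frobenius' theorem gives the list in (1). The angles of an admissible triple are positive units of $\Z$, so $F_0=6$.

Let $(A,B,C)\in R^3$ be positive with $F=6$, and let $x,y,z$ be the absolute values of its entries. Since $X^{-*}=X/|X|^2$, positivity says that the product of $A,B,C$ in any order equals $xyz$. Therefore the real triple $(x,y,z)$ solves \eqref{eq:classical}, and $x^2,y^2,z^2,xyz\in\Z$. These properties persist under $x\mapsto3yz-x$. By Theorem~\ref{thm:descent} over $\R$ we reach such a triple with $1\le x_0\le y_0\le z_0$ and $z_0^2\le x_0^2+y_0^2$. The function $t+(x_0^2+y_0^2)/t$ is strictly decreasing for $0<t\le z_0$, so
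\[3x_0y_0=z_0+\frac{x_0^2+y_0^2}{z_0}\le y_0+\frac{x_0^2+y_0^2}{y_0}\le3y_0 .\]
This forces $x_0=1$ and equality throughout, so $x_0=y_0=z_0=1$. Hence $(x,y,z)$ is a classical Markov triple. Its entries are pairwise coprime, as mutation preserves this property. Put $\zeta_1=A/x$, $\zeta_2=B/y$ and $\zeta_3=C/z$. These are commuting unitary elements with product $1$. Both $x\zeta_1=A$ and $yz\zeta_1=(BC)^*$ lie in $R$, so $\zeta_1\in R$ by coprimality. The same holds for $\zeta_2$ and $\zeta_3$. By Example~\ref{ex:unitary} the Markov map of $(A,B,C)$ is, after a change of basis, $m\chi$ with $\chi$ valued in $R^\times$. Its tree therefore has an admissible vertex. This proves (2). It also proves the last assertion, since every unit of $R$ is unitary here.

Clearly (2) implies (3), and (3) implies (4) by Theorem~\ref{thm:admissible}(2).

It remains to show that (4) fails if there is an element $s\in R^\sigma\setminus\Z$. As $s$ acts by a symmetric operator, $S=\Z[s]$ is an order in a product $K$ of totally real fields, with $d=\dim_\Q K\ge2$. Let $S'=S[t]/(t^2-3et+1)$. An element $p+qt\in S'$ of norm $1$ over $S$ gives an element $g=p+\mu q$ of $\Gamma_e$. This homomorphism is injective, because $g$ and $g^{-1}=p+\mu^{-1}q$ determine $p$ and $q$. Let $f$ be the number of factors of $K$ which contain $\sqrt{9e^2-4}$. By Dirichlet's unit theorem, the group of elements of norm $1$ has rank
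\[\operatorname{rank}(S')^\times-\operatorname{rank}S^\times=d-f.\]
Since $f\le d/2$, the rank is at least $2$ unless $K\cong\Q(\sqrt{9e^2-4})$. This field is $\Q(\sqrt5)$ for $e=1$ and $\Q(\sqrt2)$ for $e=2$. So $\Gamma_e/\mu^\Z$ is infinite for at least one $e$, and Proposition~\ref{prop:twist} gives infinitely many classes.
\end{proof}

\begin{example}
Let $B\in\Mat_2(\Z)$ have positive determinant, and let $\adj B$ be its adjugate. The triple $(1,B,\adj B)$ is positive, with $F=2(1+\tr BB^T)/\det B$. It is reduced, because no entry is strictly largest. For instance
\[\left(\begin{bmatrix}1&0\\0&1\end{bmatrix},\ \begin{bmatrix}2&0\\2&3\end{bmatrix},\ \begin{bmatrix}3&0\\-2&2\end{bmatrix}\right)\]
solves $F=6$ and does not come from any admissible triple.
\end{example}

\begin{example}
Let $G$ be a nontrivial finite group. The unitary elements of $\Z[G]$ are the elements $\pm g$, so the admissible solutions of $F=6$ correspond to commuting pairs in $\pm G$. Since $g+g^{-1}\notin\Z$ for $g\ne1$, there are infinitely many other trees of integer solutions.
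\end{example}

\subsection{Comparison with Number Fields}
Baragar \cite{Bar}, extending \cite{Sil}, treats orders with infinitely many units in number fields with a real embedding. He shows that a fundamental set of solutions of a Markov--Hurwitz equation is then empty or infinite. Our use of units follows the same principle. Geometrically, Proposition~\ref{prop:twist} bends a representation along a simple closed curve by an integral element of the centralizer. This is a known way to produce infinitely many mapping class group orbits in a lattice; see Audibert \cite{Aud} for maximal representations of closed surface groups. Over matrix rings the resulting solutions do not all come from commutative subrings.

\begin{corollary}
For $n\ge2$ there are infinitely many mutation classes of $\Mat_n(\Z)$-valued Markov maps with $F=6$ whose values generate the algebra $\Mat_n(\R)$.
\end{corollary}
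\begin{proof}
Here $\Gamma_1=\{g\in\mathrm{GL}_n(\Z[\mu])\mid g\bar g^T=1\}$, where the bar is Galois conjugation. By the theorem of Borel and Harish-Chandra, $\Gamma_1\cap\SL_n(\R)$ is a lattice in $\SL_n(\R)$. By Borel's density theorem it is Zariski dense. So infinitely many of its elements lie in the nonempty Zariski open set where $g$ and $g^T$ generate $\Mat_n(\R)$. They are distinct modulo $\mu^\Z$, and $g$ is a linear combination of $N_0$ and $N_1$. Now apply Proposition~\ref{prop:twist}.
\end{proof}

\section{Growth of Noncommutative Markov Numbers}\label{sec:growth}

We return to an arbitrary ring with a Minkowski determinant.

\subsection{Comparison with Real Markov Maps}

\begin{proposition}\label{prop:domination}
Let $M$ be a Markov map, and let $m'$ be the real Markov map which agrees with $\delta$ on some superbase. Then $\delta\ge m'$ everywhere.
\end{proposition}
\begin{proof}
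Work in one of the six cones of the superbase. The factorizations \eqref{eq:factor} for $m'$ arise from those for $M$ by applying $\Delta$ to each argument. Multiply the row $(0,1)$ on the right by the factors of $\X_{\w(w)}$, one at a time. The row is unchanged until the first factor $L(T)$, which turns it into $(T^{-1},1)$. From then on the row $(p,q)$ consists of units with $p^{-1}q\in\A_+$, because $U(T)$, $L(T)$ and $H(g)$ send it to
\[\big(p,\ p(p^{-1}q+T)\big),\qquad\big(q(q^{-1}p+T^{-1}),\ q\big),\qquad(pg,\ qg^{-*}).\]
These formulas also give $\Delta(q+pT)\ge\Delta(q)+\Delta(p)\Delta(T)$ and $\Delta(p+qT^{-1})\ge\Delta(p)+\Delta(q)/\Delta(T)$. By induction $(\Delta(p),\Delta(q))$ is entrywise at least the corresponding row for $m'$. Now use Lemma~\ref{lem:cohn}.
\end{proof}

\subsection{A Norm and the Counting Formula}
McShane and Rivin \cite{MR} count real Markov numbers using a norm defined by hyperbolic length. For maximal representations into real symplectic groups, lengths of closed curves are given by a geodesic current \cite{BIPP}, which suggests that such a norm persists. We construct it directly from $\Delta$. The method is the uncrossing argument of Aubry--Mather theory \cite{Ban}. Fix a basis $(u,v)$ and its Cohn matrices.

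\begin{lemma}\label{lem:words}
For each nonempty word $\w$ we have $\X_\w=[\alpha_\w,M_\w,\beta_\w]$ with $M_\w$ a unit. The function $G(\w)=\log\Delta(M_\w)$ has the following properties.
\begin{enumerate}
\item There is a constant $K$ with $|G(\w\w')-G(\w)-G(\w')|\le K$ for all nonempty $\w,\w'$.
\item Suppose $\mathsf a$ ends in $u$, $\mathsf a'$ ends in $v$, $\mathsf b$ begins with $v$ and $\mathsf b'$ begins with $u$. Then for any word $\mathsf c$, possibly empty,
\[G(\mathsf{acb})+G(\mathsf a'\mathsf{cb}')\le G(\mathsf{acb}')+G(\mathsf a'\mathsf{cb}).\]
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first assertion by induction on length, together with the bounds
\[
\begin{aligned}
0<\alpha_\w\le\alpha_v&\ \text{ if $\w$ begins with $v$},&\qquad \alpha_v<\alpha_\w\le\alpha_u&\ \text{ if $\w$ begins with $u$},\\
0<\beta_\w\le\beta_u&\ \text{ if $\w$ ends in $u$},&\qquad \beta_u<\beta_\w\le\beta_v&\ \text{ if $\w$ ends in $v$}.
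\end{aligned}
\]
They hold for single letters. If they hold for $\w$ and $x$ is a letter, then \eqref{eq:product} applies to $x\w$ and $\w x$, and gives
\[\alpha_{x\w}=\alpha_x-M_x^{-*}(\beta_x+\alpha_\w)^{-1}M_x^{-1},\qquad\beta_{\w x}=\beta_x-M_x^{-1}(\beta_\w+\alpha_x)^{-1}M_x^{-*}.\]
The subtracted terms are positive. We have $\beta_u+\alpha_\w>T(-u,s)$ and $\beta_v+\alpha_\w>T(-v,-u)$. So by \eqref{eq:triangle} the first subtracted term is less than $T(u,v)$ for $x=u$, and less than $T(v,s)$ for $x=v$. Similarly $\beta_\w+\alpha_u>T(u,v)$ and $\beta_\w+\alpha_v>T(v,s)$. So the second is less than $T(-u,s)$ for $x=u$, and less than $T(-v,-u)$ for $x=v$. These are the required bounds.

The same formula shows that every $\beta_\w$ exceeds $\beta_0=\beta_u-M_u^{-1}\alpha_u^{-1}M_u^{-*}$, which is positive because $\alpha_u>T(u,v)$. By \eqref{eq:product},
\begin{equation}\label{eq:G}
G(\w\w')=G(\w)+G(\w')+\log\Delta(\beta_\w+\alpha_{\w'}).
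\end{equation}
Since $\beta_0<\beta_\w+\alpha_{\w'}\le\beta_v+\alpha_u$, we obtain (1).

In (2) we have $\beta_{\mathsf a}<\beta_{\mathsf a'}$, and hence $\beta_{\mathsf{ac}}<\beta_{\mathsf a'\mathsf c}$ by \eqref{eq:product}. We also have $\alpha_{\mathsf b}<\alpha_{\mathsf b'}$. Split each of the four words after $\mathsf c$ using \eqref{eq:G}, and apply Lemma~\ref{lem:submodular}.
\end{proof}

\begin{theorem}\label{thm:norm}
For each Markov map $M$ there is a norm $\|\cdot\|_M$ on $\R^2$ such that $\log\delta(w)=\|w\|_M+O(1)$ for all primitive $w$. If $\mathcal B_M$ is its unit ball, then
\[\#\{\pm w\mid\delta(w)\le Q\}=c_M(\log Q)^2+O(\log Q\log\log Q),\qquad c_M=\frac{3}{\pi^2}\area(\mathcal B_M).\]
\end{theorem}
\begin{proof}
Call an integer function $h$ on an interval of $\Z$ a path if its increments are $0$ or $1$. Reading these increments as $u$ and $v$ defines $G(h)$. For two paths on the same finite interval we claim that
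\begin{equation}\label{eq:uncross}
G(\max(h,h'))+G(\min(h,h'))\le G(h)+G(h').
\end{equation}
If $h-h'$ does not change sign, the two sides agree. Otherwise, after possibly exchanging names, $h=h'$ on some interval $[i,j]$, while $h>h'$ at $i-1$ and $h<h'$ at $j+1$. The two words then have the form $\mathsf{acb}'$ and $\mathsf a'\mathsf{cb}$ of Lemma~\ref{lem:words}(2). Exchanging their tails removes one sign change and preserves the maximum and minimum. By that lemma it does not increase the right side. The claim follows by induction.

Let $w=(n-r)u+rv$ with $0\le r\le n$ and $n>0$. Consider the paths on $\Z$ with $h(i+n)=h(i)+r$. By Lemma~\ref{lem:words}(1) the limit $\overline G(h)=\lim_k G(h|_{[0,kn]})/k$ exists, is invariant under horizontal and vertical translation of $h$, and is within $K$ of $G(h|_{[0,n]})$. Let $\nu(w)$ be the least of its finitely many values. By \eqref{eq:uncross} the maximum of two minimizers is a minimizer. So if $h$ is a minimizer, then so is
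\[\max_{j\in\Z}\big(h(i-j)+\lfloor rj/n\rfloor\big)=\Big\lfloor ri/n+\max_{j\in\Z}\big(h(j)-rj/n\big)\Big\rfloor ,\]
since the terms on the left depend only on $j$ modulo $n$. The right side is a translate of $h_0(i)=\lfloor ri/n\rfloor$. Thus $\nu(w)=\overline G(h_0)$.

It follows that $\nu(kw)=k\nu(w)$ for integers $k\ge1$. Concatenating periods gives $\nu(w+w')\le\nu(w)+\nu(w')+4K$, and homogeneity removes the constant. Also $\nu(w)=O(n)$. So $\nu$ extends from lattice points to a continuous, convex, homogeneous function on the open cone of $(u,v)$. For primitive $w$ the word of $h_0|_{[0,n]}$ is $\w(w)$, by the standard factorization of Christoffel words \cite[Part I, Ch.~3]{BLRS}. Hence $|\log\delta(w)-\nu(w)|\le K$ by Lemma~\ref{lem:cohn}.

Now vary the basis. Finitely many of the open cones cover $\R^2\setminus\{0\}$. The directions of long primitive vectors are dense, so the functions $\nu$ agree on overlaps. The resulting function is locally convex and homogeneous. It is even because $\delta$ is even, and nonnegative because $\delta\ge\varepsilon$. So it is a seminorm. If it vanished on a line, then $\delta$ would be bounded on the infinitely many primitive vectors within distance $1$ of that line. This contradicts Theorem~\ref{thm:descent}(3), so it is a norm.

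The ball of radius $\rho$ contains $\area(\mathcal B_M)\rho^2+O(\rho)$ nonzero lattice points. By M\"obius inversion, $6\pi^{-2}\area(\mathcal B_M)\rho^2+O(\rho\log\rho)$ of them are primitive. Take $\rho=\log Q+O(1)$.
\end{proof}

\begin{theorem}\label{thm:extremal}
Let $M$ be the Markov map of an admissible triple over a positive order. Then $\delta\ge m$ and $c_M\le c_m$. Moreover $c_M=c_m$ if and only if $\Delta(F)=6$, and in that case $\delta=m$.
\end{theorem}
\begin{proof}
The inequalities follow from Proposition~\ref{prop:domination}. If $\Delta(F)=6$, the six angles equal a single element $T$. Then $T^{1/2}MT^{1/2}$ is a Markov map whose initial angles equal $1$, and Example~\ref{ex:unitary} gives $\delta=m$.

Otherwise two consecutive angles of the initial hexagon differ, say $T(-u,s)$ and $T(s,v)$. They are not proportional, so $x=\delta(u+v)=\Delta(T(-u,v))>2$. Let $m'$ be the real Markov map with values $1,1,x$ on $(u,v,-u-v)$. The sequence $y_j=m'(v+ju)$ satisfies $y_{j+1}+y_{j-1}=(x+2/x)y_j$, and it grows exponentially by Theorem~\ref{thm:norm}. Hence $2\cosh\|u\|_{m'}=x+2/x>3=2\cosh\|u\|_m$. Proposition~\ref{prop:domination} gives $\|u\|_M\ge\|u\|_{m'}>\|u\|_m$. So the convex body $\mathcal B_M$ is properly contained in $\mathcal B_m$ and has smaller area.
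\end{proof}

\section{Complex and Matrix Markov Numbers}\label{sec:examples}

\subsection{Arguments of Complex Markov Triples}
Let $\A=\C$ with complex conjugation. Start from a triple of numbers of modulus $1$ with product $1$. The \keyword{phase} of a triple is obtained by dividing each entry by its modulus. The conjecture in \cite[\S8.5]{GKW} predicts that all triples of $n$th roots of unity with product $1$ occur as phases when the initial entries generate a group of order $n$. For irrational initial angles it predicts that the arguments are dense in the circle.

\begin{theorem}\label{thm:complex}
Let $\Lambda$ be the group generated by the initial entries. If $\Lambda$ is finite, the phases in the mutation class are exactly the triples with product $1$ which generate $\Lambda$. If $\Lambda$ is infinite, they are dense in the torus of all triples of modulus $1$ with product $1$.
\end{theorem}
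\begin{proof}
By Example~\ref{ex:unitary} we have $M=m\chi$. So the first two entries of the phases form the $\SL_2(\Z)$-orbit of $(\chi(a),\chi(b))$. If $\Lambda\cong\Z/n\Z$, the claim holds because the vectors of order $n$ in $(\Z/n\Z)^2$ form a single orbit. Otherwise the orbit contains a pair $(z,z')$ with $z$ of infinite order. It then contains all $(z,z'z^j)$, so its closure contains $\{z\}\times S^1$. The closure is invariant, so it also contains $S^1\times\{z''\}$ for each $z''$ of infinite order. Hence it is the whole torus.
\end{proof}

\begin{remark}
Thus the rational case of the conjecture needs the generation condition. For example, the phase $(1,-1,-1)$ never arises from $(1,i,-i)$.
\end{remark}

\subsection{Determinants of Matrix Markov Numbers}
Let $\A=\Mat_2(\R)$ with the transpose. For $B\in\SL_2(\R)$ let $M$ be the Markov map with $(M_a,M_b,M_c)=(1,B,B^{-1})$. Put
\[B_0=B-\tfrac12\tr(B),\qquad k=\tr(B_0^2),\qquad \ell=\tr(B_0B_0^*).\]

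\begin{theorem}\label{thm:positivity}
For each primitive $w$ there is a polynomial $D_w$ with nonnegative integer coefficients and constant term $m(w)^2$ such that $\det M_w=D_w(k,\ell)$ for all $B\in\SL_2(\R)$. For $B=\left[\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right]$ we have $\det M_w=D_w(0,t^2)$, and every even power of $t$ up to the degree has a positive coefficient.
\end{theorem}

The last sentence is the experimental observation of \cite[\S8.7]{GKW}. We prepare the proof with two computations. For a symmetric matrix $Z$ write $g\cdot Z=gZg^*$. To a row $(p,q)\in\A^2$ attach the \keyword{state} $(x,Z,y)=(\det p,\adj(p)q,\det q)$. The row $(0,1)$ has the state $(0,0,1)$.

\begin{lemma}\label{lem:state}
Let $g\in\SL_2(\R)$ and $T=g\cdot1$. Right multiplication acts on states with $Z$ symmetric by
\begin{align*}
U(T)&\colon(x,Z,y)\mapsto\big(x,\ Z+xT,\ x+y+\tr(g^{-1}\cdot Z)\big),\\
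L(T)&\colon(x,Z,y)\mapsto\big(x+y+\tr(g^{-1}\cdot Z),\ Z+yT,\ y\big),\\
H(g)&\colon(x,Z,y)\mapsto\big(x,\ g^{-1}\cdot Z,\ y\big).
\end{align*}
\end{lemma}
\begin{proof}
For $2\times2$ matrices $\adj$ is linear and reverses products, and $\det(P+Q)=\det P+\det Q+\tr(\adj(P)Q)$. Apply this to the rows $(p,q+pT)$, $(p+qT^{-1},q)$ and $(pg,qg^{-*})$.
\end{proof}

Conjugating $B$ by a rotation changes none of $k$, $\ell$ and $\det M_w$. A quarter turn exchanges the diagonal entries, so some rotation makes them equal. Thus we may assume
\[B=\begin{bmatrix}\xi&\eta\\\zeta&\xi\end{bmatrix},\qquad \xi^2-\eta\zeta=1,\qquad k=2\eta\zeta,\qquad\ell=\eta^2+\zeta^2 .\]
By continuity we may also assume $\xi(\eta+\zeta)\ne0$. For symmetric $Z$ define the \keyword{components}
\[Z_1=\frac{\eta Z_{11}+\zeta Z_{22}}{\eta+\zeta},\qquad Z_2=\frac{\zeta Z_{11}+\eta Z_{22}}{\eta+\zeta},\qquad Z_3=\frac{Z_{12}}{\xi(\eta+\zeta)}.\]
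Then $\tr Z=Z_1+Z_2$, and the identity matrix has components $(1,1,0)$.

\begin{lemma}\label{lem:components}
With $n=Z_2+(2+k)Z_3$, the components of $B\cdot Z$ are
\[\big(Z_1+\ell n,\quad Z_2+kn,\quad Z_2+(1+k)Z_3\big).\]
The formula for $B^*$ is obtained by exchanging the first two components on both sides. The formula for $B^{-1}$ is obtained by negating the third component on both sides.
\end{lemma}
\begin{proof}
The entries of $W=B\cdot Z$ are
\begin{gather*}
W_{11}=\xi^2Z_{11}+2\xi\eta Z_{12}+\eta^2Z_{22},\qquad W_{22}=\zeta^2Z_{11}+2\xi\zeta Z_{12}+\xi^2Z_{22},\\
W_{12}=\xi\zeta Z_{11}+(\xi^2+\eta\zeta)Z_{12}+\xi\eta Z_{22}.
\end{gather*}
Using $\xi^2+\eta\zeta=1+k$ and $2\xi^2=2+k$, we obtain the stated values of $W_2$ and $W_3$, together with $\tr W-\tr Z=(k+\ell)n$. This gives $W_1$. Finally, $B^*$ and $B^{-1}$ are the conjugates of $B$ by $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$.
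\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
Let $\Pos$ be the set of functions of $B$ given by polynomials in $k,\ell$ with nonnegative integer coefficients. By Lemma~\ref{lem:components}, $B$ and $B^*$ preserve the property that all three components lie in $\Pos$. The same lemma shows that $B^j\cdot1$ and $B^{-j}\cdot1$ have the same first two components. So these two components lie in $\Pos$ for every $j\in\Z$.

Up to sign, $w$ lies in the cone of $(b,-c)$, of $(-c,a)$ or of $(-b,a)$. Exchanging $b$ with $c$ and $B$ with $B^{-1}$ fixes $k$ and $\ell$, and turns the third cone into the second. By Lemma~\ref{lem:cohn} it suffices to show, in the first two cones, that $x\in\Pos$ for the state of every row $(0,1)\X_\w$.

For $(u,v)=(b,-c)$ we have $(M_u,M_v,M_s)=(B,B^{-*},1)$, and \eqref{eq:factor} reads
\[\X_u=U(B\cdot1)\,L(1)\,H(B),\qquad\X_v=L(B\cdot1)\,H(B)\,U(B^{-1}\cdot1).\]
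Consider the states with $x,y\in\Pos$ for which $Z$ is a $\Pos$-linear combination of the matrices $B^j\cdot1$, $j\in\Z$. They include $(0,0,1)$, and each factor preserves them by Lemma~\ref{lem:state}. This settles the first cone.

For $(u,v)=(-c,a)$ we have $(M_u,M_v,M_s)=(B^{-*},1,B^*)$, and
\[\X_u=U(B^{-1}\cdot1)\,L(B\cdot1)\,H(B),\qquad\X_v=L(B^{-1}\cdot1)\,H(B^{-1}B^{-*})\,U(1).\]
Put $W=B\cdot Z$. We claim that both matrices preserve the condition
\begin{equation}\label{eq:cone}
x,\ y,\ Z_1,\ Z_2,\ W_1,\ W_2,\ W_3\in\Pos ,
\end{equation}
which holds for $(0,0,1)$. No condition is placed on $Z_3$. We mark the new state by primes.

The matrix $\X_v$ gives
\[x'=x+y+\tr W,\qquad Y=B^*\cdot(W+y1),\qquad Z'=Y+x'1,\qquad y'=x'+y+\tr Y .\]
All three components of $W+y1$ lie in $\Pos$. Hence so do those of $Y$, of $Z'$ and of $W'=B\cdot Z'$, and \eqref{eq:cone} is preserved.

The matrix $\X_u$ gives
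\begin{align*}
y'&=x+y+W_1+W_2,& x'&=x+y'+\tr(B^{-1}\cdot Z)+x\tr(B^{-2}\cdot1),\\
W'&=Z+x\,B^{-1}\cdot1+y'\,B\cdot1,& Z'&=B^{-1}\cdot Z+x\,B^{-2}\cdot1+y'1 .
\end{align*}
We see at once that $y',W_1',W_2'\in\Pos$. The negative terms in $B^{-1}\cdot Z$ cancel against $y'$. Indeed, for $V=W+B^{-1}\cdot Z$, Lemma~\ref{lem:components} gives
\[V_1=2(Z_1+\ell Z_2),\qquad V_2=2(1+k)Z_2,\qquad Z_3+W_2=(1+k)W_3 .\]
Since $(B^{\pm1}\cdot1)_3=\pm1$, we conclude that
\begin{align*}
x'&=2x+y+V_1+V_2+x\tr(B^{-2}\cdot1),\\
Z_i'&=V_i+W_{3-i}+x+y+x\,(B^{-2}\cdot1)_i\qquad(i=1,2),\\
W_3'&=Z_3-x+y'=y+W_1+(1+k)W_3
\end{align*}
all lie in $\Pos$. This proves that $D_w$ exists. Taking $B=1$ gives its constant term.

Now let $B=\left[\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right]$, so that $k=0$ and $\ell=t^2$. Let $\Pos'$ consist of $0$ and the polynomials in $\ell$ whose coefficients up to the degree are all positive integers. This set is closed under sums and products. It also contains $f+\ell f'$ whenever $f,f'\in\Pos'$ and $f\ne0$. In the argument above, a factor $\ell$ enters only through such an expression, in which $f$ is the first or second component of one of $B^j\cdot1$, $Z$, $W+y1$ and $Z'$. At $t=0$ each of these matrices is a positive scalar, so $f\neq0$. The only exception is the initial matrix $Z=0$, for which $f'=0$ as well. Thus the same induction works with $\Pos'$ in place of $\Pos$.
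\end{proof}

\begin{example}
For $k=0$ the words $uv$, $uuv$ and $uvv$ in the second cone give
\[4+t^2,\qquad 25+14t^2+t^4,\qquad 25+26t^2+9t^4+t^6 .\]
The first and third are the determinants of two matrices displayed in \cite[\S8.7]{GKW}. The diagonal family considered there, $B=\left[\begin{smallmatrix}t&0\\0&t^{-1}\end{smallmatrix}\right]$, is the case $k=\ell=\frac12(t-t^{-1})^2$.
\end{example}

\begin{remark}
Lemma~\ref{lem:state} expands a determinant into products of traces, much like Kenyon's formula for double dimers with an $\SL_2$ connection \cite{Ken}. In the first cone each trace lies in $\Pos$. In the second cone the products mix $B^{-1}$ with $B^*$, which is why the proof needs the cancellation recorded in \eqref{eq:cone}.
\end{remark}

\end{document}
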